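\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,enumitem}
\usepackage[text={6.5in,9.5in},centering]{geometry}
\usepackage{hyperref}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{introprob}{Problem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathcal{C}}
\newcommand\CQ{\mathcal{C}_{\mathbb{Q}}}
\newcommand\CT{\widetilde{\mathcal{C}}}
\newcommand\CTQ{\widetilde{\mathcal{C}}_{\mathbb{Q}}}
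\newcommand\rr{\mathfrak{r}}
\newcommand\es{\mathbin{\widetilde{\#}}}

\title{Amphichirality and equivariant $\mathbb{Q}$-concordance of strongly invertible knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Prisa and \c{S}avk proved that Klein amphichiral knots are equivariant $\Q$-slice. We remove the requirement that the amphichiral map be an involution: it suffices that it commute with the strong inversion and exchange the two fixed points on the knot. The exchange condition cannot be dropped. In fact, the strongly invertible knots equivalent to their mirror images generate a subgroup $(\Z/2\Z)^\infty$ of the equivariant $\Q$-concordance group. We also prove that this group is abelian. This answers a question of Di Prisa and \c{S}avk, who expected it to be non-solvable.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{strongly invertible knot} $(K,\rho)$ is a knot $K\subset S^3$ with an orientation-preserving involution $\rho$ of $S^3$ that maps $K$ to its reverse. The axis $\Fix(\rho)$ is a circle meeting $K$ in two points. We say that $(K,\rho)$ is \emph{equivariant $\Q$-slice} if $\rho$ extends to an involution of a $\Q$-homology $4$-ball in which $K$ bounds a smooth invariant disk. This notion is due to Di Prisa and \c{S}avk \cite{DPS24}, and is the rational form of Sakuma's equivariant sliceness \cite{Sak86}.

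The basic source of $\Q$-slice knots is amphichirality. Kawauchi \cite{Kaw09} showed that a knot reversed by an orientation-reversing involution $\tau$ of $S^3$ is slice in a $\Q$-homology ball. Levine \cite{Lev23} showed that one ball $Z$, the \emph{Kawauchi manifold}, serves for all such knots. If $\tau$ commutes with $\rho$, then $(K,\rho,\tau)$ is called \emph{Klein amphichiral}, and the main theorem of \cite{DPS24} provides an invariant slice disk in $Z$. Saurabh \cite{Sau26} has since shown that it applies to the odd-stranded Turk's head knots. In the non-equivariant setting, Di Prisa, Lee, and \c{S}avk \cite{DLS26} dispensed with the involution: every negative amphichiral knot is slice in a boundary connected sum $\natural^nZ$.

In this article we determine which kinds of amphichirality force equivariant $\Q$-sliceness.

\subsection{Fundamentals}

An \emph{equivariant amphichirality} of $(K,\rho)$ is an orientation-reversing diffeomorphism $f$ of $S^3$ with $f(K)=K$ and $f\rho=\rho f$. It need not have finite order. Such a map exists precisely when $(K,\rho)$ is equivalent to its mirror image, and we then call $(K,\rho)$ \emph{equivariantly amphichiral}. We call $f$ \emph{exchanging} if it swaps the two points of $K\cap\Fix(\rho)$.

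The involution $\tau$ of a nontrivial Klein amphichiral knot is exchanging, since otherwise $K$ would lie in a $2$-sphere fixed by $\rho\tau$. This turns out to be the only property of $\tau$ that is needed.

\begin{introthm}\label{thm:A}
If $(K,\rho)$ admits an exchanging equivariant amphichirality, then it is equivariant $\Q$-slice. More precisely, for some $n\geq0$ the involution $\rho$ extends to an involution of $\natural^nZ$, and $K$ bounds an invariant disk in $\natural^nZ$.
\end{introthm}

The hypothesis is strictly weaker than Klein amphichirality (Remark~\ref{rem:strict}). As in \cite{DLS26}, we do not know whether $n\le1$ can always be achieved. The proof follows the strategy of that paper, an induction over the JSJ decomposition, and uses the theorems of \cite{DPS24} and \cite{DLS26} as input.

A \emph{direction} on $(K,\rho)$ is an oriented component $h$ of $\Fix(\rho)\setminus K$, and $(K,\rho,h)$ is then a \emph{DSI knot}. Under the equivariant connected sum $\es$, DSI knots give rise to Sakuma's equivariant concordance group $\CT$ and to the equivariant $\Q$-concordance group $\CTQ$ of \cite{DPS24}. The group $\CT$ is non-abelian \cite{DP23}, and even non-solvable \cite{DPF23}. The second open problem of \cite{DPS24} asks whether $\CTQ$ has these two properties, and its authors expected that it does. It has neither.

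\begin{introthm}\label{thm:B}
The class of a DSI knot in $\CTQ$ does not depend on its direction, and $\CTQ$ is abelian.
\end{introthm}

\subsection{Applications}

Let $\C$ and $\CQ$ be the concordance and $\Q$-concordance groups. The quotient maps and the forgetful maps form a commutative square:
\[
\begin{tikzcd}
\CT \arrow{r}{\Psi} \arrow[swap]{d}{\mathfrak{f}} & \CTQ \arrow{d}{\mathfrak{f}_\Q} \\
\C \arrow{r}{\psi}& \CQ
\end{tikzcd}
\]

In view of \cite{DLS26}, one would like to delete the word ``exchanging'' from Theorem~\ref{thm:A}. The resulting statement is false, and we identify the group that measures its failure.

\begin{introthm}\label{thm:C}
The equivariantly amphichiral knots generate a subgroup of $\Ker(\mathfrak f_\Q)$ isomorphic to $(\Z/2\Z)^\infty$. In particular, infinitely many of them are not equivariant $\Q$-slice.
\end{introthm}

It was shown in \cite{DPS24} that a subgroup of $\Ker(\mathfrak f_\Q)$ surjects onto $(\Z/2\Z)^\infty$, and Ielo \cite{Iel26} improved the target to $\Z^\infty$. Neither result produces elements of finite order. To our knowledge, Theorem~\ref{thm:C} gives the first nontrivial torsion in $\CTQ$. The knots that we use have square Alexander polynomial, so they pass the equivariant Fox--Milnor test of \cite{DPS24}.

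A non-abelian subgroup of $\Ker(\Psi)$ was found in \cite{DPS24} by a computer calculation of Milnor invariants. Theorem~\ref{thm:B} and the non-solvability of $\CT$ give at once a stronger statement.

\begin{introcor}
The group $\Ker(\Psi)$ contains the commutator subgroup of $\CT$, and hence is not solvable.
\end{introcor}

\subsection{Open Problems}

The first problem is an equivariant form of \cite[Question~1]{DLS26}. The second is suggested by Theorems~\ref{thm:B} and~\ref{thm:C}.

\begin{introprob}
Can one always take $n\le 1$ in Theorem~\ref{thm:A}?
\end{introprob}

\begin{introprob}
Is the torsion subgroup of $\CTQ$ generated by equivariantly amphichiral knots?
\end{introprob}

\subsection*{Organization}
In {\sc\S}\ref{sec:directions}, we construct concordances that change the direction and prove Theorem~\ref{thm:B}. In {\sc\S}\ref{sec:slice}, we develop two constructions of invariant disks for satellite knots and prove Theorem~\ref{thm:A}. In {\sc\S}\ref{sec:torsion}, we give an obstruction for doubles and prove Theorem~\ref{thm:C}.

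\section{Directions and Equivariant Q-Concordance}\label{sec:directions}

\subsection{Directions and Boundary Tori}\label{sec:coords}

We work in the smooth category and round corners equivariantly. We use the standard facts on involutions in dimension three. An orientation-preserving involution of $S^3$ with fixed points is conjugate to a rotation \cite{Wal69}, and an orientation-reversing one has fixed set $S^0$ or $S^2$. Involutions of a solid torus are conjugate to linear ones \cite{Har80}. In particular, a strongly invertible unknot is standard. We write $\overline J$ for the mirror image of an oriented knot $J$, and $rJ$ for its reverse.

Let $(K,\rho)$ be strongly invertible. Choose an invariant $0$-framed tubular neighborhood $N=\R/\Z\times D^2$ of $K$ on which $\rho(x,w)=(-x,\overline w)$, and let $E$ be the exterior. Setting $w=e^{2\pi iy}$ identifies $T=\partial N$ with $\R^2/\Z^2$. The $x$-circles are longitudes, the $y$-circles are meridians, and $\rho|_T=-\id$. An affine map of $T$ with linear part $\diag(\pm1,\pm1)$ extends, by coning the meridians, over a solid torus whose meridians are either family of circles. We call this the \emph{linear extension}.

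The axis meets $T$ in the group $T[2]$ of points $v$ with $2v=0$. Each $v\in T[2]$ determines a direction $h_v$, namely the half-axis through $v$, oriented so that it leaves $N$ at $v$. Every direction arises from exactly one $v$.

\begin{lem}\label{lem:ends}
The direction $h_v$ returns to $N$ at $v+(\frac12,0)$.
\end{lem}

\begin{proof}
Take a closed $1$-form $\omega$ on $E$ with integral periods and $\omega|_T=dy$. By averaging, we may assume $\rho^*\omega=-\omega$. Then $\omega$ vanishes along the axis, so the two ends of $h_v\cap E$ have the same $y$-coordinate. Their $x$-coordinates differ, since they lie next to different points of $K\cap\Fix(\rho)$.
\end{proof}

Given a direction $h$, let $h'$ be the other half-axis, with the orientation that continues $h$ around the axis. If $h=h_0$, then
\[
-h=h_{(1/2,0)},\qquad -h'=h_{(0,1/2)},\qquad h'=h_{(1/2,1/2)}.
\]
The sum $K_1\es K_2$ is formed at the head of the direction of $K_1$ and the tail of the direction of $K_2$. Therefore each of the operations $h\mapsto-h$ and $h\mapsto h'$ reverses the order of a sum. The inverse of $(K,\rho,h)$ in $\CT$ is $(\overline K,\rho,-h)$.

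Following \cite[{\sc\S}2.3]{DPS24}, two DSI knots are \emph{equivariant $\Q$-concordant} if they cobound an invariant annulus $A$ in a $\Q$-homology cobordism $W$, with respect to an involution extending the two inversions, and if $A$ respects the directions. The last condition means that, when the fixed surface $F$ is cut along the two arcs $F\cap A$, the two directions lie on a common boundary circle, with tail joined to tail and head joined to head. See also Remark~\ref{rem:orientable}. A knot that is trivial in $\CTQ$ is equivariant $\Q$-slice, as one sees by capping off with $B^4$.

\subsection{A Construction for Equivariant Q-Concordances}

The building block below is the part of Kawauchi's twisted $I$-bundle \cite{Kaw09} that lies over a collar of an invariant torus. Our observation is that it can be inserted along the boundary torus of any strongly invertible knot, and for any half-period.

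\begin{prop}\label{prop:twist}
For every $v\in T[2]$, the DSI knots $(K,\rho,h_0)$ and $(K,\rho,h_v)$ are equivariant $\Q$-concordant.
\end{prop}

\begin{proof}
Assume $v\neq0$, and define
\[
X=(T\times D^2)\big/\,(u,z)\sim(u+v,-z).
\]
This is an oriented $4$-manifold. Since $v=-v$, the formula $[u,z]\mapsto[-u,z]$ defines an involution of $X$. Writing $z=e^{\pi i\theta/4}$ on $\partial D^2$, we have
\[
\partial X=(T\times[0,4])\big/\,(u,4)\sim(u+v,0).
\]
Put $I_j=[j-1,j]$. Attach $N\times I_1$ to $X$ along $T\times I_1$, and attach $E\times I_3$ along $T\times I_3$, both by the identity. Call the result $W$. The involution of $X$ extends over $W$ by $\rho\times\id$. The annulus $A=K\times I_1\subset N\times I_1$ is invariant.

The manifold $W$ has two boundary components. The first is
\[
\partial_-W=(N\times\{1\})\cup(T\times I_2)\cup(E\times\{2\}),
\]
which is $(S^3,K,\rho)$. The second is
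\[
\partial_+W=(E\times\{3\})\cup(T\times I_4)\cup(N\times\{0\}),
\]
in which $u\in\partial E$ is matched with $u+v\in\partial N$. The linear extension $s_v\colon N\to N$ of translation by $v$ preserves $K$ and commutes with $\rho$. Hence $\id_E\cup s_v$ identifies $\partial_+W$ with $(S^3,K,\rho)$. Since $E\times I_3$ is a product, the orientations are those of a cobordism from $S^3$ to $S^3$.

The manifold $X$ retracts onto $T/\langle v\rangle$, and the inclusion of $T\times\{\theta\}$ in $X$ is homotopic to the double covering $T\to T/\langle v\rangle$. It is therefore an isomorphism on $\Z[\frac12]$-homology. By the Mayer--Vietoris sequence, the same is true of both inclusions $\partial_\pm W\subset W$.

It remains to follow the directions. The fixed set of $N\times I_1$ consists of the rectangles $\{x\}\times[-1,1]\times I_1$ for $x=0,\frac12$, and $A$ cuts each along its middle. On $\partial_-W$, the direction $h_0$ leaves $N$ at $0$ and returns at $(\frac12,0)$. On $\partial_+W$, the direction $h_v$ enters $E$ at $v$ and leaves it at $v+(\frac12,0)$, by Lemma~\ref{lem:ends}. So it also leaves $N$ at $0$ and returns at $(\frac12,0)$. Thus the half-rectangle $\{0\}\times[0,1]\times I_1$ joins the two tails, and $\{\frac12\}\times[0,1]\times I_1$ joins the two heads. The sides of these half-rectangles on $A$, together with $h_0$ and $h_v$, form the required boundary circle.
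\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The first assertion is Proposition~\ref{prop:twist}. For the second, write $K'$ for the result of changing the direction of $K$ from $h$ to $h'$. In $\CTQ$ we have
\[
[K_1\es K_2]=[(K_1\es K_2)']=[K_2'\es K_1']=[K_2\es K_1].\qedhere
\]
\end{proof}

\begin{rem}\label{rem:orientable}
The condition on directions is phrased in \cite{DPS24} through an orientation of $F\setminus A$, and in \cite{Iel26} through an orientation of $F$. Commutativity holds even if these surfaces are required to be orientable. Indeed, the fixed set of $X$ consists of two isolated points and two disks $\{u\}\times D^2$, indexed by $T[2]/\langle v\rangle$. The surface $F$ is obtained from the disks by attaching two bands in $E\times I_3$, whose feet differ by $(\frac12,0)$, and two bands in $N\times I_1$, whose feet differ by $(0,\frac12)$. Both feet of each band run in the direction of increasing $\theta$.

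For $v=(\frac12,\frac12)$, every band joins the two different disks, so orienting the disks oppositely orients $F$. This is the only value of $v$ needed for commutativity. For $v=(0,\frac12)$, the same argument orients $F\setminus A$. These two values generate $T[2]$.
\end{rem}

\section{Amphichirality and Equivariant Q-Sliceness}\label{sec:slice}

We say that a knot is \emph{$\natural Z$-slice} if it is slice in a boundary connected sum of $n\ge0$ copies of $Z$, with any orientations. We add the word \emph{equivariant} if the inversion extends to an involution preserving the disk. We rely on the following results.

\begin{thm}[{\cite[Theorem~A]{DPS24}}]\label{thm:DPS}
A Klein amphichiral knot $(K,\rho,\tau)$ with $\Fix(\tau)\cong S^0$ bounds an invariant disk in $Z$, for some involution of $Z$ extending $\rho$.
\end{thm}

\begin{thm}[{\cite[Theorem~A]{DLS26}}]\label{thm:DLS}
Every negative amphichiral knot is $\natural Z$-slice.
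\end{thm}

\subsection{Untying Companions}

A \emph{companion exterior} of $K$ is a submanifold $E_J\subset S^3\setminus K$ whose complement is an open solid torus with nontrivial core $J$. Let $U$ be the closed solid torus. The longitude of $J$ is determined by $E_J$, and so is the meridian \cite{GL89}. To \emph{untie} $E_J$ is to replace it by a solid torus whose meridian is the longitude of $J$. If we untie several disjoint companion exteriors, the ambient manifold is again $S^3$, and the cores of the new solid tori form an unlink \cite[{\sc\S}2]{Bud06}. When the family is $\rho$-invariant, we extend $\rho$ linearly over the new solid tori.

\begin{lem}\label{lem:elliptic}
If $\rho(E_J)=E_J$, then $\rho|_{\partial E_J}$ is conjugate to $-\id$, and $\rho$ is a strong inversion of a core $J$ of $U$.
\end{lem}

\begin{proof}
The restriction preserves orientation, so it is either conjugate to $-\id$ or free. If it were free, then the axis, which meets $K$, would lie in the interior of $U$. As $\rho|_U$ is linear, the axis would be a core of $U$, and hence knotted. This is impossible. The last assertion also follows from the linearity of $\rho|_U$.
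\end{proof}

\begin{lem}\label{lem:untie}
Let $E_J$ be a companion exterior of $(K,\rho)$, and suppose that either
\begin{enumerate}[label=(\alph*)]
\item $\rho(E_J)=E_J$ and $(J,\rho)$ is equivariant $\natural Z$-slice, or
\item $\rho(E_J)\cap E_J=\emptyset$ and $J$ is $\natural Z$-slice.
\end{enumerate}
Let $K_1$ be obtained by untying $E_J\cup\rho(E_J)$. If $K_1$ is equivariant $\natural Z$-slice, then so is $K$.
\end{lem}

\begin{proof}
Remove a small ball centered on the slice disk of $J$, at a fixed point in case (a). We obtain an annulus from $J$ to the unknot in a punctured copy of $\natural^nZ$. A tubular neighborhood of the annulus is a product $U\times I$, equivariantly so in case (a). The ambient manifold is a $\Q$-homology cobordism, so the product structure matches the $0$-framings at the two ends. Hence the exterior $X_J$ of the annulus is a cobordism, relative to the boundary, from $E_J$ to the solid torus that unties it.

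In case (a), the annulus $K\times I\subset U\times I$ is an invariant concordance from $K$ to $K_1$ in $(U\times I)\cup X_J$, which is the punctured $\natural^nZ$.

In case (b), take the product of $I$ with the complement of the interior of $E_J\cup\rho(E_J)$. Glue in two copies of $X_J$, and extend $\rho\times\id$ by swapping them. Again $K\times I$ is an invariant concordance from $K$ to $K_1$. Forgetting the involution, this cobordism is the composite of two cobordisms of the form $(U\times I)\cup X_J$, which untie one exterior at a time. So it is a punctured $\natural^{2n}Z$.

In both cases we finish by attaching the invariant disk of $K_1$, together with its ambient manifold.
\end{proof}

\subsection{Patterns with a Reflection}

The next lemma deals with companions that need not be $\Q$-slice.

\begin{lem}\label{lem:mirror}
Let $(K_0,\rho,\tau)$ be Klein amphichiral, with $\tau$ exchanging and $S=\Fix(\tau)\cong S^2$. Let $\eta_1\cup\dots\cup\eta_m$, $m\geq0$, be a $\rho$-invariant unlink disjoint from $K_0$, whose components are $\tau$-invariant and cross $S$ transversely in two points each. Suppose that $(K,\rho)$ is obtained by replacing invariant neighborhoods $N_i$ of the $\eta_i$ by companion exteriors $E_i$, interchanging meridians and longitudes, in such a way that $\rho$ extends over $\bigcup E_i$. Then $K$ bounds an invariant disk in $B^4$, for some involution extending $\rho$.
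\end{lem}

\begin{proof}
The fixed points of $\rho$ on $K_0$ do not lie on $S$, so $\rho$ preserves each of the two balls bounded by $S$. Let $B$ be one of them, and put $a_0=K_0\cap B$ and $a_i=\eta_i\cap B$. Using $\tau$, we identify $S^3$ with $\partial(B\times I)$, so that $\rho$ extends as $\rho\times\id$. The knots $K_0,\eta_1,\dots,\eta_m$ bound the disjoint disks $D_i=a_i\times I$.

Remove the open neighborhoods of $D_1,\dots,D_m$ determined by the $N_i$, and call the result $W_0$. This creates solid tori $U_i=D_i\times S^1$ in $\partial W_0$. The meridian of $U_i$ is the longitude of $\eta_i$, which is the meridian of $E_i$. Hence $E_i\cup U_i\cong S^3$. Let $B_i$ be a $4$-ball bounded by this sphere, and glue $B_i$ to $W_0$ along $U_i$ for every $i$. Call the result $W$.

The involution extends over $\bigcup B_i$. If $\rho$ swaps two indices, we swap the balls. If it fixes $i$, then it has fixed points on $E_i\cup U_i$ by Lemma~\ref{lem:elliptic}, so it is conjugate to a rotation and extends over $B_i$. By construction, $\partial W$ is the sphere containing $K$, and $D_0$ is an invariant disk bounded by $K$.

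We claim that $W\cong B^4$. The exterior in $B$ of any subfamily of $a_1,\dots,a_m$ is a retract of its double, which is an unlink exterior. So it has free fundamental group and, being irreducible, is a handlebody. A tangle all of whose subtangles have handlebody exteriors is trivial \cite{Gor87}. Therefore $W_0\cong\natural^m(S^1\times B^3)$, where $U_i$ is the product of $S^1$ with a disk in $\partial B^3$ in the $i$-th summand. This summand is a collar on $U_i$, so its union with $B_i$ is a $4$-ball.
\end{proof}

\subsection{Composite Knots}\label{sec:composite}

For an oriented knot $J$, the \emph{double} $\rr(J)$ is the knot $J\#rJ$, with the inversion that swaps the summands and the direction running parallel to $J$; see \cite{BI22,DPS24}. Doubles are central for $\es$, and $\rr(J_1)\es\rr(J_2)=\rr(J_1\#J_2)$. The DSI knot $\rr(J)$ determines the oriented knot $J$: a band move along $h$ yields the split link $J\sqcup rJ$, and $h$ orients $J$. Sakuma's decomposition theorem can thus be stated as follows.

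\begin{thm}[{\cite[Theorem~I]{Sak86}}]\label{thm:Sakuma}
Every DSI knot can be written as $K_1\es\cdots\es K_r\es\rr(J)$, where $r\geq0$ and the underlying knots of the $K_i$ are prime. The sequence of DSI knots $K_1,\dots,K_r$ and the oriented knot $J$ are unique.
\end{thm}

Define two operations on DSI knots by
\[
\theta_1(K,\rho,h)=(\overline K,\rho,-h),\qquad \theta_2(K,\rho,h)=(\overline K,\rho,h').
\]
Both are involutions, both reverse the order of sums, and both send $\rr(J)$ to $\rr(r\overline J)$. An equivariant amphichirality $f$ is exchanging exactly when $f(h)\in\{-h,h'\}$. So $K$ has an exchanging one if and only if $K\cong\theta_1K$ or $K\cong\theta_2K$.

\begin{lem}\label{lem:halves}
For any DSI knot $L$ and $j=1,2$, the knot $L\es\theta_jL$ is equivariant $\natural Z$-slice.
\end{lem}

\begin{proof}
View $S^3\subset\R^4$ with $\rho=\diag(-1,-1,1,1)$. Remove a small ball around the head of the direction $h$ of $L$. Identify what remains with the hemisphere $x_4\geq0$, so that $L$ becomes an arc $a$ ending orthogonally at $\pm e_1$, and $h$ ends at $e_3$. The involutions $\tau_1=\diag(1,1,1,-1)$ and $\tau_2=\diag(1,-1,-1,-1)$ commute with $\rho$. Beyond $e_3$, the half-axis $h$ continues as $\tau_1(-h)$ in the first case and as $\tau_2(h')$ in the second. Hence $a\cup\tau_j(a)=L\es\theta_jL$. Now apply Lemma~\ref{lem:mirror} with $m=0$ if $j=1$, and Theorem~\ref{thm:DPS} if $j=2$.
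\end{proof}

\subsection{Prime Knots}

The \emph{root} of a nontrivial knot is the JSJ piece $Y$ of its exterior $E$ that contains $T$. For a prime knot, it is a torus knot exterior, a cable space, or a hyperbolic manifold \cite{Bud06}. Its other boundary components bound disjoint companion exteriors.

\begin{lem}\label{lem:straighten}
Suppose that $K$ is prime and that $(K,\rho)$ has an exchanging equivariant amphichirality $f$. Then the root $Y$ is hyperbolic. Moreover, we can choose $Y$, its metric, and $f$ so that $\rho$ and $f$ preserve $Y$ and restrict to commuting isometric involutions of it, with $f$ reversing $K$.
\end{lem}

\begin{proof}
After an equivariant isotopy, $f$ preserves $N$. The JSJ tori of $E$ can be chosen $\rho$-invariant \cite{MS86}. They then project to the characteristic toric splitting of the orbifold $E/\rho$, which is unique up to orbifold isotopy \cite{BS87}. So, after a further equivariant isotopy, $f(Y)=Y$.

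The map $f$ acts on $H_1(T)$ by $\pm\diag(-1,1)$, and thus preserves only the meridian and longitude slopes. A torus knot exterior or a cable space has a unique Seifert fibration, whose fiber on $T$ has neither slope. Hence $Y$ is hyperbolic.

By the geometrization of $Y/\rho$ (see \cite{BMP03}), we may regard $Y$ as a hyperbolic manifold with its cusps truncated symmetrically, on which $\rho$ is an isometry. By Mostow--Prasad rigidity, the diffeomorphism of $Y/\rho$ induced by $f$ gives the same outer automorphism of the orbifold group as some isometry. This isometry has a lift $\tau$ to $Y$ that commutes with $\rho$ and is homotopic to $f|_Y$.

Distinct cusps have non-conjugate peripheral subgroups, and each of these is its own normalizer. So $f$ and $\tau$ permute the boundary components of $Y/\rho$ in the same way, and induce the same outer isomorphisms of their groups. These components are tori and pillowcases, so the two maps are isotopic on $\partial Y/\rho$. The lifted isotopy ends at $\tau$ rather than $\rho\tau$ on each component of $\partial Y$, because $\rho$ either moves that component or acts on its homology by $-1$ (Lemma~\ref{lem:elliptic}). We may therefore replace $f$ by $\tau$ on $Y$, interpolating equivariantly in a collar outside $Y$. The new map is still exchanging.

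Replacing $f$ by $\rho f$ if necessary, we assume that it reverses $K$. We may take the coordinates of {\sc\S}\ref{sec:coords} to be affine for the flat structure on $T$. Then $\tau(x,y)=(-x+a,y+b)$, and $2a=2b=0$ because $\tau$ commutes with $-\id$. So the isometry $\tau^2$ is the identity on $T$, and hence on $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We show that $K$ is equivariant $\natural Z$-slice by induction on the number of JSJ pieces of its exterior. The unknot is standard, so let $K$ be nontrivial.

\smallskip
\emph{Composite case.} We have $K\cong\theta K$ for some $\theta\in\{\theta_1,\theta_2\}$. Decompose $K$ as in Theorem~\ref{thm:Sakuma}. Uniqueness gives $K_{r+1-i}\cong\theta K_i$ and $J\cong r\overline J$. Hence
\[
K\cong L\es M\es\theta L\es\rr(J),
\]
where $J$ is negative amphichiral, and $M$ is either trivial or a prime summand with $M\cong\theta M$. The knot $M$ is equivariant $\natural Z$-slice by induction, and $J$ is $\natural Z$-slice by Theorem~\ref{thm:DLS}. Untying the exterior of $M$ and the two exteriors of $J$ leaves $L\es\theta L$. Lemmas~\ref{lem:untie} and~\ref{lem:halves} finish this case.

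\smallskip
\emph{Prime case.} Choose $f$ as in Lemma~\ref{lem:straighten}. Put $\tau=f|_Y$ and $\delta=\rho\tau$, so that $V=\{\id,\rho,\tau,\delta\}$ acts on $Y$. Let $E_1,\dots,E_k$ be the companion exteriors adjacent to $Y$, let $J_i$ be the corresponding knots, and put $T_i=\partial E_i$. Give each $T_i$ affine coordinates, with $x$ along the longitude of $J_i$ and $y$ along its meridian. The group $V$ respects these slopes.

Untie all the $E_i$, and let $N_i$ be the new solid tori, with cores $\eta_i$. By linear extension over $N$ and the $N_i$, the group $V$ acts on the resulting $3$-sphere $\Sigma$. Since $f$ is exchanging, $\delta$ rotates the core of $N$ by a half-turn. An invariant circle cannot miss the fixed sphere of a reflection, so $\delta$ fixes exactly two points of $\Sigma$.

If $\sigma\in\{\tau,\delta\}$ preserves $T_i$, then it acts there in one of three ways:
\begin{enumerate}[label=(\roman*)]
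\item $\sigma(x,y)=(-x+a,\,y+b)$.
\item $\sigma(x,y)=(x+\frac12,\,-y+b)$. Then $\sigma$ has two isolated fixed points on $\eta_i$, and so no others in $\Sigma$.
\item $\sigma(x,y)=(x,\,-y+b)$. Then $\sigma$ fixes two meridian disks of $N_i$, and so $\sigma=\tau$.
\end{enumerate}
Call the index $i$ \emph{moved} if neither $\tau$ nor $\delta$ preserves $T_i$, \emph{reflected} if (iii) occurs, and \emph{removable} otherwise. Each class of indices is $V$-invariant.

We claim that every removable $E_i$ satisfies a hypothesis of Lemma~\ref{lem:untie}. Suppose first that $\rho(T_i)\ne T_i$, and let $\sigma\in\{\tau,\delta\}$ preserve $T_i$. Case (ii) cannot occur, since $\rho$ preserves $\Fix(\sigma)$ and would then preserve $\eta_i$. So we are in case (i), and $f$ or $\rho f$ shows that $J_i$ is negative amphichiral. Theorem~\ref{thm:DLS} gives hypothesis (b).

Suppose next that $\rho(T_i)=T_i$, so that all of $V$ preserves $T_i$. By Lemma~\ref{lem:elliptic}, we may assume that $\rho=-\id$ on $T_i$. Then one of $\tau,\delta$ has linear part $\diag(1,-1)$, and it must be of the form (ii). The corresponding map $f$ or $\rho f$ on $E_i$, extended linearly over a neighborhood of $J_i$, is an exchanging equivariant amphichirality of $(J_i,\rho)$. The exterior $E_i$ has fewer JSJ pieces than $E$, so induction gives hypothesis (a). This proves the claim.

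By Lemma~\ref{lem:untie}, it now suffices to treat the knot $K_1$ obtained by untying all removable exteriors. Let $K_0$ be obtained from $K_1$ by also untying the reflected ones. The sphere containing $K_0$ is the union of $Y$, some solid tori, and the moved exteriors. We extend $\tau$ linearly over the solid tori. The $\rho$-orbits of moved indices are swapped in pairs by $\tau$. For each pair, we extend $\tau$ by $f$ over one orbit and by $f^{-1}$ over the other. This is consistent because $f|_Y$ is an involution, and it is smooth if $f$ is taken to be a product in collars of the $T_i$. The extension is an involution commuting with $\rho$. Thus $(K_0,\rho,\tau)$ is Klein amphichiral.

If $\Fix(\tau)\cong S^0$, then no index is reflected, so $K_1=K_0$ and Theorem~\ref{thm:DPS} applies. If $\Fix(\tau)\cong S^2$, then the cores $\eta_i$ with $i$ reflected form an unlink as in Lemma~\ref{lem:mirror}, and that lemma applies to $K_1$.
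\end{proof}

\begin{rem}\label{rem:strict}
Let $L$ be any hyperbolic DSI knot, and put $K=L\es\theta_1L\es\rr(4_1)$. Then $K\cong\theta_1K$, so Theorem~\ref{thm:A} applies. However, $K$ is not Klein amphichiral.

If $\Fix(\tau)\cong S^2$, then $K$ has the form $L_1\es\theta_1L_1$. By Theorem~\ref{thm:Sakuma}, this contradicts the primeness of $4_1$. If $\Fix(\tau)\cong S^0$, then $\tau$ has no fixed point on the axis, so $K\cong\theta_2K$, and hence $\theta_1L\cong\theta_2L$. Rigidity, used as in Lemma~\ref{lem:straighten}, then gives an isometry of the exterior of $L$ that translates $T$ by $(0,\frac12)$. It extends to an involution of $S^3$ whose axis is the nontrivial knot $L$, which is impossible.
\end{rem}

\section{Proof of Theorem \ref{thm:C}}\label{sec:torsion}

\subsection{An Obstruction for Doubles}

Let $\Lambda=\Q[t^{\pm1}]$, and write $\doteq$ for equality up to units. The polynomial $\Delta_{\rr(J)}=\Delta_J^2$ is always a square. Nevertheless, the invariant metabolizers of \cite{MP23,DPS24} still carry information about $J$. The algebra below is a variant of Jacobson's observation that a Hermitian form is detected by its trace form.

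\begin{prop}\label{prop:double}
If $\rr(J)$ is equivariant $\Q$-slice, then $\Delta_J(t^n)\doteq g(t)g(t^{-1})$ for some $n\geq1$ and $g\in\Lambda$.
\end{prop}

\begin{proof}
Let $X_D$ be the invariant exterior of the disk, and let $M=\partial X_D$ be the $0$-surgery on $\rr(J)$. Take $\Lambda$-coefficients from $H_1(X_D;\Z)/\text{torsion}\cong\langle t\rangle$, where the meridian maps to $t^n$ with $n\geq1$. The module $H=H_1(M;\Lambda)$ and its nonsingular Hermitian Blanchfield form $\Bl$ are those of $\rr(J)$, with $t$ replaced by $t^n$. The kernel $P$ of $H\to H_1(X_D;\Lambda)$ satisfies $P=P^\perp$; see \cite[Theorem~4.4]{COT03} and \cite[{\sc\S}4]{CFHH13}.

Lift $\rho$ to the infinite cyclic cover of $X_D$, using a fixed point in $M$ as base point. The lift is an orientation-preserving involution that conjugates $t$ to $t^{-1}$. It therefore induces a conjugate-linear involution $\sigma$ of $H$ with
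\[
\sigma(P)=P,\qquad \Bl(\sigma x,\sigma y)=\overline{\Bl(x,y)}.
\]
As $\rho$ swaps the two summands of $J\#rJ$, we have an orthogonal splitting $H=B\oplus\sigma B$, where $B$ has order $\Delta_J(t^n)$.

Let $C$ be a maximal isotropic submodule of $B$, and put $\widehat C=C\oplus\sigma C$. The module
\[
P_1=(P\cap\widehat C^\perp)+\widehat C
\]
is $\sigma$-invariant, and $P_1^\perp=(P+\widehat C)\cap\widehat C^\perp=P_1$. Suppose that $x\in P_1$ and $\sigma x=\pm x$. Then $x=b\pm\sigma b$, where $b\in B$ is orthogonal to $C$. Since $\Bl$ is Hermitian,
\[
0=\Bl(x,x)=\Bl(b,b)+\overline{\Bl(b,b)}=2\Bl(b,b).
\]
Hence $C+\Lambda b$ is isotropic, so $b\in C$ and $x\in\widehat C$. Such elements $x$ span $P_1$ over $\Q$. Therefore $\widehat C=P_1=\widehat C^\perp$, and $C$ is a metabolizer of $B$. We take $g$ to be the order of $C$.
\end{proof}

The next lemma rules out all values of $n$ at once.

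\begin{lem}\label{lem:mod5}
Let $\Delta\in\Z[t^{\pm1}]$ with $\Delta(1)=\pm1$. Suppose that the reduction of $\Delta$ modulo $5$ has a simple root $\xi\in\overline{\mathbb F}_5^{\,\times}$ of odd order $d$, and that $-1$ is a power of $5$ modulo $d$. Then there are no $n\geq1$ and $g\in\Lambda$ with $\Delta(t^n)\doteq g(t)g(t^{-1})$.
\end{lem}

\begin{proof}
Suppose that there are. By Gauss's lemma, we may assume that $g$ is integral and that the unit is $\pm t^j$. Write $n=2^km$ with $m$ odd, and define $G\in\Z[u^{\pm1}]$ by $G(t^m)=\prod_{\omega^m=1}g(\omega t)$. Then
\[
\Delta(u^{2^k})^m=\pm u^jG(u)G(u^{-1}).
\]
Reduce modulo $5$, and let $\zeta$ be the $d$-th root of unity with $\zeta^{2^k}=\xi$. Its multiplicity as a root of the left side is $m$, which is odd. Since $\zeta^{-1}$ is a Frobenius conjugate of $\zeta$, its multiplicity as a root of the right side is even. This is a contradiction.
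\end{proof}

\subsection{A Family of Positive Amphichiral Knots}

We use knots with a rotatory reflection of order four. Such symmetries are known to produce Conway polynomials that do not split \cite{EHW12,CM16}.

Let $w\mapsto w^*$ be the involution of the $3$-strand braid group that exchanges $\sigma_1$ and $\sigma_2^{-1}$. It is the mirror map followed by conjugation by the half twist. So if $w^*$ is conjugate to $w$, then the closure of $w$ is isotopic to its mirror image, as an oriented link in the solid torus. Put
\[
\beta=\sigma_1^4\sigma_2^{-1}\sigma_1^2,
\]
and let $J_0$ be the closure of $(\beta\beta^*)^2$. The permutation of this braid is a $3$-cycle, so $J_0$ is a knot, and $J_0\cong\overline{J_0}$.

\begin{lem}\label{lem:root}
Every element of order $7$ in $\overline{\mathbb F}_5^{\,\times}$ is a simple root of $\Delta_{J_0}$ modulo $5$.
\end{lem}

\begin{proof}
With $s=-t$, the reduced Burau representation is given by
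\[
\sigma_1\mapsto\begin{pmatrix}s&1\\0&1\end{pmatrix},\qquad
\sigma_2^{-1}\mapsto\begin{pmatrix}1&0\\1&s^{-1}\end{pmatrix}.
\]
If $\beta\mapsto\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, then $\beta^*\mapsto\left(\begin{smallmatrix}\overline d&\overline c\\\overline b&\overline a\end{smallmatrix}\right)$, where the bar inverts $s$. Multiplying out, we find
\begin{align*}
a&=s^2+s^3+s^4+s^5+s^6, & b&=s^{-1}+2+3s+3s^2+2s^3+2s^4+s^5,\\
c&=s^2, & d&=s^{-1}+1+s.
\end{align*}
The matrix $Q$ of $\beta\beta^*$ has determinant $1$ and trace $a\overline d+\overline ad+b\overline b+c\overline c$. Put $p=2+\tr Q$ and $c_j=t^j+t^{-j}$. Then
\[
p(t)=35-30c_1+25c_2-19c_3+12c_4-7c_5+3c_6-c_7,
\]
and Burau's formula gives
\[
(1+t+t^2)\,\Delta_{J_0}(t)\doteq\det(I-Q^2)=p(t)\,(4-p(t)).
\]

Now work in characteristic $5$, and let $t$ have order $7$. Then $c_{7-j}=c_j$ and $c_7=2$, so
\[
p(t)=33-27c_1+18c_2-7c_3=3(1+c_1+c_2+c_3)=0.
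\]
Similarly, with $d_j=t^j-t^{-j}$,
\[
t\,p'(t)=-48d_1+85d_2-105d_3=2d_1\neq0.
\]
Finally, neither $4-p(t)$ nor $1+t+t^2$ vanishes.
\end{proof}

Let $J_{k+1}$ be the untwisted satellite of $J_k$ whose pattern is the closure of $\sigma_1\sigma_2^{-1}$. This pattern is unknotted, has winding number $3$, and is isotopic to its mirror image in the solid torus. By induction,
\[
J_k\cong\overline{J_k},\qquad \Delta_{J_k}(t)\doteq\Delta_{J_0}(t^{3^k}).
\]
The reflection in a sphere containing the axis carries the DSI knot $\rr(J)$ to $\rr(\overline J)$. Hence every $\rr(J_k)$ is equivariantly amphichiral.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $f$ be an equivariant amphichirality of $(K,\rho)$. Then $(K,\rho,h)\cong(\overline K,\rho,f(h))$. By Theorem~\ref{thm:B}, the latter has the same class in $\CTQ$ as the inverse $(\overline K,\rho,-h)$. So $K$ has order at most two in $\CTQ$. One of $f$ and $\rho f$ reverses $K$, so $K$ lies in $\Ker(\mathfrak f_\Q)$ by Theorem~\ref{thm:DLS}. As $\CTQ$ is abelian and countable, the equivariantly amphichiral knots generate a vector space over $\Z/2\Z$ of at most countable dimension. It remains to show that the dimension is infinite.

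Choose $e\geq1$ such that $\Delta_{J_0}$ modulo $5$ has no root of order $7\cdot3^i$ with $i\geq e$. We claim that the knots $\rr(J_k)$, with $k$ a multiple of $e$, are linearly independent. A nonempty sum of distinct ones is $\rr(J)$, where $J=J_{k_1}\#\cdots\#J_{k_l}$ and $k_1<\dots<k_l=k$.

Let $\xi\in\overline{\mathbb F}_5^{\,\times}$ have order $d=7\cdot3^k$. By Lemma~\ref{lem:root}, it is a simple root of $\Delta_{J_k}$. By the choice of $e$, it is not a root of $\Delta_{J_{k_j}}$ for $j<l$. So it is a simple root of $\Delta_J$. Moreover $5^{3^{k+1}}\equiv-1\pmod d$, because $5^3\equiv-1\pmod7$ and $5^{3^i}\equiv-1\pmod{3^{i+1}}$ for all $i\geq0$. By Lemma~\ref{lem:mod5} and Proposition~\ref{prop:double}, the knot $\rr(J)$ is not equivariant $\Q$-slice.
\end{proof}

\begin{rem}
An equivariant amphichirality sends $h$ to one of the four directions. By Theorem~\ref{thm:A}, the values $-h$ and $h'$ force equivariant $\Q$-sliceness. Neither of the other two values does. Indeed, $\rr(J_0)$ has an equivariant amphichirality fixing $h$, and every double has an orientation-preserving symmetry that commutes with $\rho$ and takes $h$ to $-h'$.
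\end{rem}

\end{document}
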